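\documentclass[pre,aps,10pt,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\epsilon}
\newcommand{\QED}{{\bf Q.E.D.}}

\begin{document}
\title{Thermal selection of limit-periodic order in the black stripe tiling model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The black stripe model is a nearest-neighbor model of a single hexagonal tile that has both periodic and limit-periodic ground states. Simulations by Marcoux {\it et al.} indicate that slow cooling yields the limit-periodic state. We prove that thermal equilibrium selects this state: all translation-invariant Gibbs states converge to it as $T\to0$. If a mismatch costs energy $\e$, the number of perfectly formed levels of the hierarchy around a typical point is $\e/(T\ln2)+O(1)$. The free energy per tile is asymptotic to $-(3\e/4\ln2)e^{-2\e/T}$, with a next term whose amplitude is periodic in $1/T$. It follows that the approximate scaling relation between levels is asymptotically exact for the free energy. We also find the order of magnitude of the weakest perturbation that can overturn the selection. The proofs rest on a sharp bound for the entropy of defects, obtained by treating the tile as a deterministic gate.
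\end{abstract}
\maketitle

\section{Introduction}

Local matching rules can force a tiling to be limit-periodic, that is, a union of periodic patterns with ever larger lattice constants. Socolar and Taylor achieved this with one hexagonal tile carrying a nearest-neighbor rule and a next-nearest-neighbor rule~\cite{ST}. Byington and Socolar simulated the associated lattice model and found that its levels order one after another on cooling. They related the levels by a scaling argument in which all lower levels are taken to be frozen~\cite{BS}.

Marcoux, Byington, Qian, Charbonneau, and Socolar then observed that the second rule appears to be unnecessary~\cite{MBQCS}. The {\em black stripe model}, which keeps only the first rule, has periodic ground states~\cite{MBQCS,MS}, yet their slow quenches produced the limit-periodic one. They attributed this to the entropy of fluctuations along long triangle edges. Their evidence consists of simulations of the first few levels, the scaling argument, and a numerical comparison with one periodic competitor in a related 3D model. It leaves open whether another structure takes over at lower temperatures.

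The rigorous results known to us for this tile concern tilings without mismatches. Walton and Whittaker showed that black triangles have sizes that are powers of two and have forced interiors~\cite{WW}. Ch\'eritat has studied these tilings in detail, including periodic families and their limits~\cite{Ch}. Theorems on nonperiodic order at low temperature have been obtained for other, specially constructed interactions~\cite{Mi,MT,GST}. Selection of ground states by their excitations is the order-by-disorder mechanism~\cite{Vi}, for which Slawny and Bricmont developed a theory of dominant periodic ground states~\cite{Sl,BrS}. That theory does not cover the present case. The selected state is not periodic, and its advantage comes from excitations of unbounded length.

This paper establishes three results for the 2D black stripe model. First, the limit-periodic state is the unique zero-temperature limit of the equilibrium states, and the number of completed levels is determined up to an additive constant. Second, the free energy has an explicit leading term and obeys the scaling relation of Refs.~\cite{BS,MBQCS} asymptotically, with no assumption that any level is frozen. Third, the selection survives all perturbations of size $o(\e e^{-2\e/T})$, and this order is optimal. We do not prove that the successive levels order through sharp phase transitions, and we do not treat the kinetics of a quench.

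Section~\ref{sec:def} gives definitions and Section~\ref{sec:res} states the results. Section~\ref{sec:free} derives them from a bound on the entropy of defects, which is proved in Section~\ref{sec:ent}. The geometric lemmas are proved in the Appendix.

\section{Definitions}\label{sec:def}

Tiles sit on the triangular lattice. We write $(m,n)$ for the site $mu+nv$, where $u$ and $v$ are unit vectors at $60^\circ$, and put $w=v-u$. The $u$-lines are drawn horizontally and called rows. A {\em face} is an elementary triangle of the lattice. The letters $C$ and $c$ denote large and small positive absolute constants, which may change from line to line.

\subsection{Colors, ports, and segments}

A tile has one long stripe and two corner stripes. The direction $u$, $v$, or $w$ of the long stripe is the {\em color} of the tile. The side to which that stripe is displaced is its {\em sign}. On each of the six bonds at a tile, its stripe passes either to the left or to the right of the oriented lattice line. We call this binary datum a {\em port}. A bond whose two ports disagree is a {\em mismatch} and costs energy $\e>0$. We set
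\begin{equation}
\lambda=e^{-\e/T},\qquad a=\tanh^{-1}\lambda .
\end{equation}

The decoration can be summarized as follows. On the line of its own color, a tile has two equal ports, given by its sign. On each other line it has two opposite ports, independent of the sign. These are both reversed if the tile is given the other color transverse to that line. Two consequences will be used repeatedly, for all permutations of the directions.

\begin{itemize}
\item[(D1)] Prescribe one port on the $v$-line and one on the $w$-line. If both have the values belonging to color $u$, the tile has color $u$ and either sign. If neither does, it may have color $v$ or color $w$. In these two cases we call the site {\em loose}: exactly two tiles fit, and they differ in both $u$-ports. Otherwise exactly one tile fits. Hence three ports, one on each line, determine at most one tile.
\item[(D2)] Two tiles of the same color differ only on the line of that color. Two tiles of different colors differ in both ports on the line of the third color, and in exactly one port on each of the other lines.
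\end{itemize}

Each lattice line is cut into {\em segments} by the sites whose color is transverse to it. The length of a segment is its number of bonds, and a {\em run} is a set of consecutive bonds of one segment. A segment is {\em good} if its ends have different colors and {\em bad} otherwise. Good segments carry an even number of mismatches and bad segments an odd number. Four segments end at each site, forming two $60^\circ$ {\em corners}.

\subsection{The limit-periodic state}

In the {\em standard pattern} centered at the origin, the site $(m,n)\ne(0,0)$ has color $u$, $v$, or $w$ according as $n$, $m$, or $m+n$ is divisible by the highest power of two. A line whose coordinate is an odd multiple of $2^j$ consists of good segments of length $2^j$. The signs are chosen so that there is no mismatch. Choosing the center uniformly among pairs of 2-adic integers gives a translation-invariant measure $\mu_\infty$. This is the black stripe pattern of the Taylor-Socolar tilings~\cite{ST,LM}, which we call the limit-periodic state.

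A {\em black triangle} consists of three segments joined at corners. Since stripes do not cross, two black triangles are nested or have disjoint interiors. A black triangle is {\em perfect} if its size is a power of two and the colors inside it are those of the standard pattern centered at a corner. This condition involves colors only. Level $n$ of Ref.~\cite{MBQCS} consists of the triangles of size $2^{n-1}$. Inside a perfect triangle, the black triangles of each smaller size $2^j$ are perfect and cover exactly one quarter of the area.

For a face $f$, let $K(f)$ be the size of the largest perfect triangle containing $f$, with $K(f)=1$ if there is none. The periodic ground states of Refs.~\cite{MBQCS,MS} have bounded $K$.

\section{Results}\label{sec:res}

{\bf Theorem 1:} {\it For all sufficiently small $T$, every translation-invariant Gibbs state $\mu_T$ satisfies, for every face $f$,
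\begin{equation}\label{eq:levels}
\mu_T\Big(\Big|\log_2K(f)-\frac{\e}{T\ln2}\Big|\Big)\le C .
\end{equation}
For any choice of these states, $\mu_T\to\mu_\infty$ weakly as $T\to0$.}

Let $p$ be the logarithm of the partition function per tile, so that the free energy per tile is $-Tp$.

{\bf Theorem 2:} {\it There is a Lipschitz function $\Phi$ of period one such that, as $T\to0$,
\begin{equation}\label{eq:p}
p=\tfrac34\lambda^2\log_2(1/\lambda)+\lambda^2\,\Phi(\log_2\lambda)+o(\lambda^2).
\end{equation}}

{\bf Theorem 3:} {\it Add to the Hamiltonian a translation-invariant, finite-range interaction with one term per site, each bounded in absolute value by $\eta=\eta(T)$. If $\eta=o(\e\lambda^2)$, all translation-invariant Gibbs states still converge to $\mu_\infty$. If $\eta/(\e\lambda^2)\to\infty$, there is such an interaction for which they do not.}

\section{Free energy and selection}\label{sec:free}

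\subsection{Geometric facts}

We need three local statements, proved in the Appendix. The first is a local form of Proposition~4.1 of Ref.~\cite{WW}. The third says that the tiles on one side of a row determine the row unless a long straight stripe is present. None of them relies on a classification of ground states.

{\bf Lemma 1:} {\it Take a finite segment and the corner at one of its ends. If the closed lattice triangle erected on the segment, on the side of that corner, contains no mismatch, then it is a perfect triangle.}

{\bf Lemma 2:} {\it A family of runs of length $k$ that share no bonds and all meet a ball of radius $k$ has at most $C(1+J')$ members, where $J'$ is the number of mismatches within $5k$ of the center.}

{\bf Lemma 3:} {\it Let two configurations have no mismatch in a ball of large radius $\ell$ centered on a row. Suppose that in this ball they agree below the row and differ on it. Then they have a horizontal run of length at least $c\ell$ in the ball, either on that row or $2^j$ rows below it for some $j\ge0$.}

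\subsection{The partition function}

Fix a mismatch-free configuration $\omega^*$ with the standard pattern, and let $\Delta$ be one of its triangles, of size $L=2^j$. We vary the tiles in the interior of $\Delta$ and keep $\omega^*$ elsewhere. Put $N=L^2/2$, which is asymptotically the number of tiles. The triangle contains $2N$ faces.

Once the colors are given, the signs on each segment form an Ising chain with fixed ends~\cite{BS}. A segment of length $k$ has weight $(1-\lambda^2)^{k/2}\cosh ka$ if good and $(1-\lambda^2)^{k/2}\sinh ka$ if bad. Thus
\begin{equation}\label{eq:Y}
p=\tfrac32\ln(1-\lambda^2)+P(a),\qquad P(a)=\lim_{L\to\infty}\frac{\ln Y_L(a)}{N},\qquad
Y_L(a)=\sum_{\rm colorings}\ \prod_{\rm good}\cosh ka\ \prod_{\rm bad}\sinh ka .
\end{equation}

Call a configuration {\em admissible} if it equals $\omega^*$ outside the interior of $\Delta$ and has at most one mismatch on each segment. Its mismatches will be called {\em marks}. An admissible configuration is a coloring together with a choice of one bond in each bad segment. Let $J$ be the number of bad segments. The central estimate is the following.

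{\bf Proposition:} {\it For all sufficiently small $z>0$ and all $L\ge1/z$,
\begin{equation}\label{eq:prop}
\sum_{\rm colorings}\ \prod_{\rm bad}(kz)=\sum_{\rm admissible}z^{J}\le e^{Cz^2N}.
\end{equation}}

Defects that could be placed independently would give an exponent of order $zN$. The Proposition says that all bad segments together contribute less than the logarithmic term in Eq.~\eqref{eq:p}.

\subsection{Bounds on the partition function}

Let $R$ be the power of two with $1/2<aR\le1$, and take $L\ge2R$. The standard coloring has $3N/(2k^2)$ segments of each length $k=2^j<L$. Keeping only this coloring and using $\ln\cosh x\ge x^2/2-x^4/12$ gives
\begin{equation}\label{eq:lower}
\ln Y_L\ge\tfrac34a^2N\log_2R-Ca^2N .
\end{equation}

For the upper bound, define $K_R(f)$ like $K(f)$ but using only triangles of size at most $R$. Put
\begin{equation}
D=\sum_{f\subset\Delta}\log_2\frac{R}{K_R(f)}\ge0 .
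\end{equation}
Let $Q$ be the sum of the squared sizes of the perfect triangles of size at most $R$ in $\Delta$. The maximal ones among them are disjoint. One of size $k$ contains $k^2$ faces and, together with the triangles inside it, contributes $k^2(1+\frac14\log_2k)$ to $Q$. Therefore
\begin{equation}\label{eq:Q}
Q=\tfrac12N\log_2R-\tfrac14D+O(N).
\end{equation}

The segments that are not sides of these triangles satisfy
\begin{equation}\label{eq:rest}
\sum_{\rm other}\min\{(ka)^2,ka\}\le C(a^2N+J).
\end{equation}
To see this, choose any admissible configuration with the given colors. By Lemma~1, each such segment of length $k\le R$ has a mark within distance $k$. By Lemma~2, at most $CJ$ of them have lengths in any one dyadic range, and the sum of $(ka)^2$ over these ranges is at most $CJ$. Segments longer than $R$ can be cut into runs of length $R$ and a shorter remainder. Lemma~2 allows at most $C(N/R^2+J)$ such runs, and each accounts for at most $2$ in the sum.

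Now use $\sinh x\le x\cosh x$ and $\ln\cosh x\le\min\{x^2/2,x\}$. The sides of the perfect triangles contribute at most $\frac32a^2Q$ to the logarithm of the weight. By Eqs.~\eqref{eq:Q} and~\eqref{eq:rest}, the weight of a coloring in $Y_L$ is at most
\begin{equation}
\exp\Big(\tfrac34a^2N\log_2R-\tfrac38a^2D+Ca^2N\Big)\prod_{\rm bad}(Cka).
\end{equation}
Apply the Proposition with $z=eCa$ and compare with Eq.~\eqref{eq:lower}. With brackets denoting the thermal average in $\Delta$, we obtain
\begin{equation}\label{eq:key}
\ln Y_L=\tfrac34a^2N\log_2R+O(a^2N),\qquad
\big\langle e^{\frac38a^2D+J}\big\rangle\le e^{Ca^2N}.
\end{equation}
In particular, $\langle D\rangle\le CN$ and $\langle J\rangle\le Ca^2N$.

\subsection{Selection of the limit-periodic state}

{\it Proof of Theorems 1 and 3:} Let $\mu$ be a translation-invariant Gibbs state with a perturbation of size $\eta\ge0$. Its distribution inside $\Delta$ is at most $\exp[2\eta N/T+O(L)]$ times the one just studied. Changing the exterior changes $D$ by $O(L)$. In these two boundary terms the constants may depend on $T$ and on the perturbation. Jensen's inequality and Eq.~\eqref{eq:key} give, as $L\to\infty$,
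\begin{equation}\label{eq:def}
\mu\Big(\log_2\frac{R}{K_R(f)}\Big)\le C+\frac{C\eta}{T\lambda^2}.
\end{equation}
Since $K\ge K_R$, the case $\eta=0$ controls the lower tail in Eq.~\eqref{eq:levels}.

For the upper tail, set $\eta=0$ and condition on a given lattice triangle of size $2^jR$, $j\ge4$, being black. The colors inside it have the weights of Eq.~\eqref{eq:Y}. With a corner as origin, consider the interior sites $R(m,n)$ with $(m,n)\equiv(1,2)\pmod4$. There are at least $c4^j$ of them. In the standard coloring each has color $u$, and recoloring it $v$ affects only the five segments that contain it. All segments involved, before and after, have length $R$ or $2R$, so the weight changes by a factor of at least $c$. Different sites affect different segments. Hence the conditional probability that the triangle is perfect is at most $e^{-c4^j}$. At most one black triangle of a given size contains $f$, so $f$ lies in a perfect triangle of size $2^jR$ with probability at most $e^{-c4^j}$. This completes the proof of Eq.~\eqref{eq:levels}.

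If $\eta=o(\e\lambda^2)$, the right side of Eq.~\eqref{eq:def} is $o(\log R)$, so $K_R(f)\to\infty$ in probability. The maximal perfect triangles of size at most $R$ are disjoint. In a large perfect triangle, positions are equidistributed modulo any fixed power of two, so the frequencies of color patches approach those of $\mu_\infty$. The colors therefore converge in law to those of $\mu_\infty$. The variational principle bounds the mismatch energy per tile by $T\ln6+2\eta$, so every limit state is free of mismatches. Under $\mu_\infty$ all segments are almost surely finite, and the colors then determine the signs. Thus $\mu\to\mu_\infty$.

Finally, take a periodic ground state with bounded segments. A sufficiently large patch of it never occurs under $\mu_\infty$, where every large ball contains a long run. Let $\theta>0$ be the frequency of this patch in the periodic state, and lower the energy by $\eta$ for each occurrence. The variational principle gives $\eta\theta/T\le p+\eta\,\mu({\rm patch})/T$. By Eq.~\eqref{eq:key}, $Tp\le C\e\lambda^2$. If $\eta/(\e\lambda^2)\to\infty$, then $\mu({\rm patch})\ge\theta-o(1)$, and convergence to $\mu_\infty$ fails. \QED

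\subsection{Scaling relations}

Since $\tanh(\e/2T)=e^{-2a}$, the scaling relation of Refs.~\cite{BS,MBQCS} between consecutive levels is the map $a\mapsto2a$.

{\it Proof of Theorem 2:} Define $\Psi(a)=P(a)/a^2-\frac34\log_2(1/a)$. By Eq.~\eqref{eq:key}, $\Psi$ is bounded for small $a$.

The derivative $a\,\partial_a\ln Y_L$ is the mean of a sum of terms $ka\tanh ka$ over good segments and $ka\coth ka$ over bad ones. We have
\[
x^2-x^4/3\le x\tanh x\le\min\{x^2,x\},\qquad 0\le x\coth x-x\tanh x\le1 .
\]
The triangles of each size cover at most $2N$ faces, so the quartic terms from the triangles counted in $Q$ total $O(a^2N)$. Equations~\eqref{eq:Q}, \eqref{eq:rest}, and~\eqref{eq:key} then give
\begin{equation}
a\,\partial_a\ln Y_L=3a^2\langle Q\rangle+O(a^2N)=2\ln Y_L+O(a^2N).
\end{equation}
It follows that $\Psi$ is Lipschitz as a function of $\ln a$.

In a triangle of size $2L$, keep only the colorings that are standard off the even sublattice. These have $3L^2$ good segments of length one. Their remaining segments are those of an arbitrary coloring of a triangle of size $L$, doubled in length. Thus $Y_{2L}(a)\ge(\cosh a)^{3L^2}Y_L(2a)$, and
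\begin{equation}\label{eq:infl}
P(a)\ge\tfrac32\ln\cosh a+\tfrac14P(2a),\qquad \Psi(a)\ge\Psi(2a)-a^2/8 .
\end{equation}
The sequence $\Psi(2^{s-j})$ is bounded, and it increases with $j$ up to summable errors. It therefore converges to a function of $s$ with period one, which we write as $\Phi(s)+\frac32$. The Lipschitz bound makes the convergence uniform on $[0,1]$. Substituting in Eq.~\eqref{eq:Y} and using $a=\lambda+O(\lambda^3)$ gives Eq.~\eqref{eq:p}. \QED

Freezing the first $n$ levels amounts to iterating Eq.~\eqref{eq:infl} $n$ times as an equality. The resulting error in $p$ is
\begin{equation}
a^2\big[\Psi(a)-\Psi(2^na)+O(4^na^2)\big].
\end{equation}
This is $o(a^2)$ whenever $2^na\to0$, uniformly in $n$. Each frozen level contributes about $\frac34a^2$, so the error accumulated over all of them is negligible compared with the contribution of one.

\section{The entropy of bad segments}\label{sec:ent}

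\subsection{The tile as a gate}

Assign to the site $(m,n)$ the time $\tau=m+2n$. Each site has three input bonds, arriving along $u$, $v$, and $w$, and three outputs. By (D1) the inputs determine at most one tile. The tile is thus a partially defined classical analogue of the gates of Ref.~\cite{JKI}.

A finite set of marks {\em generates} a configuration. We start from $\omega^*$ at early times, pass each port along its bond, and reverse it at each mark. A site is undefined if no tile fits or if one of its inputs comes from an undefined site. Every admissible configuration is generated by its marks.

Order the bonds by the time of the site they enter, breaking ties in a fixed way. A mark entering $x$ affects only the {\em cone} $x+\{\alpha u+\beta w:\alpha,\beta\ge0\}$. Within this cone, the distance from $x$ is at most the elapsed time. For any two sites, the time difference is at most twice the distance. Distances between bonds are measured between midpoints, and ``within $r$'' means at distance less than $r$.

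Given the marks before a bond $b$, we make two definitions.
\begin{itemize}
\item The bond $b$ is an {\em $r$-single} if some admissible configuration has these earlier marks, a mark at $b$, and no other mark within $r$ of $b$.
\item For $d\le r$, it is a {\em $(d,r)$-pair} if some admissible configuration has these earlier marks, a mark at $b$, and exactly one other mark $b'$ within $r$ of $b$, where $b'$ is later than $b$ and within $d$ of it.
\end{itemize}
We call such a bond a {\em candidate} and such a configuration a {\em witness}. Both properties depend only on the marks before $b$.

\subsection{Counting candidates}

{\bf Lemma 4:} {\it Fix an admissible configuration and let $r\ge d\ge1/2$. A ball of radius $r$ contains at most $Cr$ $r$-singles. Its $(d,r)$-pairs can be covered by $C(r/d)^{7/4}$ balls of radius $d$.}

{\it Proof:} For singles put $d=1$. We may assume that $r/d$ is large.

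{\it A common background.} It suffices to treat a ball $B$ of radius $r/100$. Let $B'$ be the concentric ball of radius $r/10$. Let $b^*$ be the last candidate in $B$, and let $\omega_0$ be generated by the marks before $b^*$. None of these lies within $r$ of $b^*$.

Take a candidate $b$ in $B$ and a witness for it. Apart from $b$ and $b'$, the marks of the witness differ from those of $\omega_0$ only at bonds that are no earlier than $b$ and at least $0.99r$ from the center. The cones of those bonds miss $B'$. So in $B'$ the witness agrees with $\omega_0$ outside the cones of $b$ and $b'$.

If $\omega_0$ is undefined somewhere in $B'$, let $y$ be an earliest such site and put $\ell(b)=|y-b|$. Otherwise put $\ell(b)=r$. The site $y$ must lie in the cone of $b$ or $b'$, so it is later than $b$ by at least $\ell(b)-Cd$. Hence $\omega_0$ is defined within $\ell(b)/20$ of $b$ whenever $\ell(b)\ge Cd$.

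Group the candidates by the dyadic size of $\ell(b)$. Each group lies in boundedly many balls whose radius is a small fixed fraction of that size, and the desired bounds sum geometrically over the groups. It is therefore enough to prove the bounds with $\ell$ in place of $r$ in the following situation. The configuration $\omega_0$ is defined and mismatch-free in a ball $B''\subset B'$ of radius $\ell$, the ratio $\ell/d$ is large, and the candidates lie within $\ell/100$ of the center.

{\it Special lines.} Call a line {\em special} if it is at distance $0$ or $2^j$, counted in lattice lines, from a parallel run of $\omega_0$ of length $c\ell$ lying within $\ell/2$ of the center. Lemma~2 allows only boundedly many lines to carry such runs. For $1\le k\le\ell$, the special lines meeting $B''$ are therefore covered by $C\ln(2\ell/k)$ strips of width $k$.

In the witness, slide each of the one or two marks forward to the last bond of its segment. This changes only signs. The marks lie on different segments, so they remain distinct. Let them now enter $x_1$ and, for a pair, $x_2$, with $\tau(x_1)\le\tau(x_2)$. In $B''$ the witness now agrees with $\omega_0$ outside the cones of $x_1$ and $x_2$.

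Suppose that $x_1$ is within $\ell/10$ of the center. We claim that for a single both the $u$-line and the $w$-line through $x_1$ are special, and that for a pair at least one of them is.

An input of $x_1$ is reversed on a line transverse to its color in the witness. By (D2), its color therefore differs from its color in $\omega_0$. Moreover, if one input is reversed, all three outputs are reversed, and if two inputs are reversed, so are two outputs.

For a single, the $u$-output is reversed, and the two configurations agree below the row of $x_1$. By (D1) they differ all along the half-row to the right of $x_1$. Lemma~3, applied in a ball of radius $c\ell$ on this half-row, shows that the row is special. The $w$-line is treated by symmetry.

For a pair with $x_2=x_1$, at least one of the $u$- and $w$-outputs is reversed, and the same argument applies. If $x_2\ne x_1$, write $x_2-x_1=\alpha u+\beta w$. Since $\alpha+\beta\ge0$, either $\beta>0$ or $\alpha>0$. In the first case the cone of $x_2$ lies strictly above the row of $x_1$, and we apply Lemma~3 in a ball that avoids $x_2$. The second case is symmetric. This proves the claim.

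{\it Singles.} If $|x_1-b|\ge\ell/20$, then $b$ lies on a run of $\omega_0$ of length $c\ell$. By Lemma~2 there are at most $C\ell$ such bonds.

Otherwise let $k\le|x_1-b|<2k$, with $k$ a power of two. The site $x_1$ lies on two nonparallel special lines, hence in one of $C\ln^2(2\ell/k)$ rhombi of side $k$. By (D2), the reversed input is transverse to both colors of $x_1$. Thus $x_1$ is also the end of a segment of $\omega_0$ that contains $b$ and has length at least $k$. By Lemma~2 each rhombus contains boundedly many such ends, and each end accounts for at most $Ck$ bonds. The total is at most
\[
C\sum_{k=2^j\le\ell}k\ln^2(2\ell/k)\le C\ell .
\]

{\it Pairs.} Put $k=\sqrt{d\ell}$. If $|x_1-b|\ge k$, the mark that slid to $x_1$ lay on a run of $\omega_0$ of length $k/2$, and $b$ is within $d$ of that run. By Lemma~2, such bonds are covered by $C(\ell/k)^2(k/d)=C(\ell/d)^{3/2}$ balls of radius $d$.

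Otherwise $b$ is within $k$ of a special line. Such bonds are covered by $C\ln(2\ell/k)\,(\ell/d)(k/d)$ balls of radius $d$. Both numbers are at most $C(\ell/d)^{7/4}$. \QED

\subsection{Proof of the Proposition}

In this subsection $R\le L$ is any power of two, and a {\em scale} is a power of two between $1/2$ and $R$. We define a random procedure for choosing marks and show that it gives every admissible configuration a sufficiently large probability.

Visit the bonds of $\Delta$ in order, and mark $b$ with probability
\begin{equation}\label{eq:q}
q(b)=c\sum\frac{1}{\big(1+\log_2(R/\rho_1)\big)^4}\,\frac1{\rho_1}\Big(\frac{\rho_1}{\rho_2}\Big)^{7/4}\Big(\frac{\rho_2}{\rho_3}\Big)^2 .
\end{equation}
The sum runs over the triples of scales $\rho_1\le\rho_2\le\rho_3$ satisfying three conditions:
\begin{enumerate}
\item $b$ is a $\rho_1$-single;
\item either $\rho_2=\rho_1$, or $b$ is a $(2\rho_1,\rho_2)$-pair;
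\item either $\rho_3=R$, or an earlier mark lies within $2\rho_3$ of $b$.
\end{enumerate}
These conditions depend only on earlier marks. The first factor in Eq.~\eqref{eq:q} has a bounded sum over all triples, so $q\le1/2$ when $c$ is small.

Fix an admissible configuration with $J$ marks. For a given triple, condition~3 confines $b$ to $C(J+N/R^2)$ balls of radius $\rho_3$. By Lemma~4, each of them contains at most $C\rho_1(\rho_2/\rho_1)^{7/4}(\rho_3/\rho_2)^2$ bonds satisfying conditions~1 and~2. Therefore
\begin{equation}\label{eq:mass}
\sum_bq(b)\le C(J+N/R^2).
\end{equation}

For an actual mark $b$, choose the triple as follows. Let $\rho_1$ be the largest scale with no other mark within $\rho_1$. Let $\rho_3$ be the largest scale with no earlier mark within $\rho_3$. Let $\rho_2$ be the largest scale not exceeding $\rho_3$ with at most one other mark within $\rho_2$. The three conditions hold, with the configuration itself as witness. Writing $t_i(b)=\log_2(R/\rho_i)$, we get
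\begin{equation}\label{eq:cost}
1/q(b)\le CR\,(1+t_1)^4\,2^{\frac34t_1+\frac14t_2-2t_3}.
\end{equation}

Let $U_i$ be the sum of $t_i$ over all marks, and let $n_i(\rho)$ be the number of marks with $\rho_i<\rho$. Then $U_i=\sum_\rho n_i(\rho)$. For $\rho\le R/2$, call a mark a {\em leader} if no earlier mark lies within $2\rho$. There are $n_3(2\rho)$ nonleaders, and the balls of radius $\rho$ about the leaders are disjoint. A leader counted by $n_1(\rho)$ has at least one nonleader in its ball, and a leader counted by $n_2(\rho)$ has at least two. Hence $n_1(\rho)\le2n_3(2\rho)$ and $n_2(\rho)\le\frac32n_3(2\rho)$. Summing over scales gives
\[
U_1\le2U_3+J,\qquad U_2\le\tfrac32U_3+J,
\]
and so
\[
\tfrac34U_1+\tfrac14U_2-2U_3\le-\tfrac18U_3+J\le-\tfrac1{16}U_1+2J .
\]
Since $(1+t)^42^{-t/16}$ is bounded, the product of Eq.~\eqref{eq:cost} over all marks is at most $(CR)^J$.

Using $1-q\ge e^{-2q}$ and Eq.~\eqref{eq:mass}, we find that the procedure produces this set of marks with probability at least $(C_1R)^{-J}e^{-CN/R^2}$, for an absolute constant $C_1\ge1$. Distinct admissible configurations have distinct sets of marks, so these probabilities sum to at most one. Choosing $R$ with $1/2<C_1Rz\le1$ gives Eq.~\eqref{eq:prop}. \QED

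\section{Conclusion and remarks}

In the black stripe model, each level whose edges are shorter than $e^{\e/T}$ lowers the free energy per tile by the same amount, about $\frac34Te^{-2\e/T}$. A periodic ground state has only finitely many levels to draw on. The Proposition shows that arrangements of bad segments can add no more than a bounded number of levels' worth. This confirms the entropic explanation proposed in Ref.~\cite{MBQCS}, and it excludes all competing structures at once. Equation~\eqref{eq:levels} also shows that level $n$ is completed locally at $T\simeq\e/(n\ln2)$, in agreement with the scaling prediction of Ref.~\cite{BS}.

The order established here extends over distances comparable to $e^{\e/T}$. Whether it extends to infinite distances at fixed $T>0$ remains open. An infinite sequence of sharp transitions might be visible as singularities of $\Phi$, but we have not shown that $\Phi$ is singular, or even nonconstant. Properties (D1) and (D2) also hold for the 3D cubic model of Ref.~\cite{MBQCS}. Extending the results to that model would require analogues of Lemmas~1--3 for helices.

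\appendix*
\section{Proofs of the geometric lemmas}

We first describe the pattern forced in a $60^\circ$ wedge. Part (a) is essentially contained in Ref.~\cite{WW}. We then apply the result to single triangles, to parallel runs, and to a row that can be filled in two ways. All statements may be rotated or reflected.

For a positive integer $B$, let $B_1<B_2<\cdots$ be the powers of two in its binary expansion.

{\bf Lemma 5:} {\it Suppose that $(m,0)$ has color $u$ for $0<m<A$, that $(0,n)$ has color $v$ for $0<n<B$, and that there is no mismatch in the triangle $m,n\ge0$, $m+n\le A$.

(a) The tiles in $\Omega=\{m,n\ge1,\ m+n<A,\ n<B\}$ are standard.

(b) If $A$ is a power of two, then $(A-n,n)$ has color $w$ for $0<n<\min(A,B)$. Also, $(m,B)$ has color $u$ whenever $0<m<\min(B_1,A-B)$.

(c) Suppose that $B<A$ and that $(0,B)$ does not have color $v$. Then it has color $w$; this uses only the bonds with $m+n\le B$. If in addition $B$ is not a power of two, then $A\le B+B_2$.}

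{\it Proof:} The three input neighbors of a site of $\Omega$ lie in $\Omega$ or on the two straight sides. The relevant ports of the sides are transverse, so they are fixed by the colors. Induction in time and (D1) give (a).

Each site in (b) has two standard ports on the lines transverse to its standard color. By (D1) these force that color.

In (c), the $w$-port that $(0,B)$ shares with $(1,B-1)$ is standard, so it has the value belonging to color $v$. This excludes color $u$. The color is therefore $w$, and the $u$-output of $(0,B)$ is reversed relative to the standard pattern. The sites $(m,B)$ with $0<m<A-B$ have standard lower ports. By (D1) they must all be loose, each passing the reversal on to the next.

However, the standard site $(B_2,B)$ is not loose. It has color $v$, so its lower $w$-port differs from that of color $u$. Its $v$-segment begins at $(B_2,B-B_1)$, which has color $w$, so its lower $v$-port equals that of color $u$. Hence $B_2\ge A-B$. \QED

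{\it Proof of Lemma 1:} Let the segment have length $k$. If the other segment at the corner had a different length, Lemma~5(c) would give the shorter of the two the same color at both ends. That segment would be bad and would contain a mismatch. So the lengths agree. The same holds at the other end, and the three segments form a black triangle.

Its interior is standard by Lemma~5(a). If $k$ were not a power of two, the site $(k_1,k-k_1)$ on the third side would have standard color $u$ and a standard lower $v$-port. This is incompatible with its actual color $w$. \QED

{\it Proof of Lemma 2:} We first show that two horizontal runs $\delta$ rows apart, which lie alongside each other for a length $10\delta$, have a mismatch between them.

Suppose not, and consider the upper corner at an interior site of the lower run. Its segments cannot end on the upper run, since they would then be bad. By Lemma~1 it is the apex of a perfect triangle of some size $s<\delta$. Apply Lemma~5(b) to the wedge between the lower run and the right side of this triangle, with $A=B=s$. The $w$-segment rising from the site $s$ steps further to the right reaches the top right corner of the triangle. That corner has color $w$, so the segment is longer than $s$. The triangle at the new site therefore has size at least $2s$. Repeating this step produces a size of at least $\delta$ after a total advance of less than $2\delta$, a contradiction.

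For large $k$, every run in the family crosses one of boundedly many windows of length $k/4$ in its direction. Order the runs crossing a window by their lines. Only boundedly many neighboring pairs are more than $ck$ apart. Each other pair encloses its own mismatch. For bounded $k$ the lemma is trivial. \QED

{\it Proof of Lemma 3:} Suppose that there is no such run, with $c$ small. Every construction below stays within a bounded multiple of $c\ell$ of the central part of the row. Lemmas~1 and~5 therefore apply throughout.

{\it Teeth.} By (D1), the two configurations differ at every site of the row, and every such site is loose. A site either has color $u$ in both, or is a {\em crossing}, with color $v$ in one and $w$ in the other. Consecutive crossings are less than $c\ell$ apart.

Take two consecutive crossings. In one of the configurations the left one has color $v$ and the right one has color $w$. By Lemma~1, the segment between them is then the top of a perfect triangle pointing down. We call this triangle a {\em tooth}, and its size, a power of two, the {\em gap}. Its apex has color $u$. In the other configuration its two slanted sides continue through the row, and we say that the tooth is {\em extended}. Neighboring teeth are extended in opposite configurations.

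By Lemma~1, the sides of an extended tooth have a common length, which is a power of two and at least twice the gap, unless both are longer than $\ell/4$. We call this length the {\em extension}, and take it to be infinite in the latter case.

By Lemma~5(b), the apexes of neighboring teeth with equal gaps are joined by a run. If all gaps in the central part were equal, we would obtain a run of the excluded kind. It therefore suffices to show that neighboring gaps cannot differ.

{\it Valleys.} By reflection, suppose that a gap $G$ is followed on the right by a gap $g<G$. Take as origin the site on the right side of the larger tooth that lies $g$ rows below the given row. The given row is now $n=g$.

By Lemma~5(b), the horizontal segment starting at the origin passes through the apex $(g,0)$ of the smaller tooth. It is shorter than $c\ell$, so it is the top of a perfect triangle $W$ pointing down, of some size $K\ge2g$.

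Work in the configuration in which the larger tooth is extended. Lemma~5(a,b) at the origin shows that the crossings are $(0,g),(g,g),\ldots,(K-g,g)$ and that the last of these has color $w$. The next tooth is thus also extended. Its left side passes through the corner $(K,0)$ of $W$, so its gap $G'$ exceeds $g$.

We call this string of gaps $g$ a {\em valley}, and the two larger teeth its {\em flanks}. By symmetry, every change of gap occurs between a valley and one of its flanks.

{\it Step 1: both flanks have extension $K$.} Let $S$ be the extension of the left flank. Its right side ends at $(0,B)$, where $B=S-G+g$. This is an odd multiple of $g$ or infinite, so $B\ne K$.

If $B>K$, Lemma~5(b) shows that the left side of the right flank ends at $(0,K)$. Its length would be $K+G'-g$, which is not a power of two. Hence $B<K$. Since $B>S/2$, this gives $S\le K$.

Now $B_1=g$ and $B_2=G$, so Lemma~5(c) gives $K\le S+g$. Therefore $S=K$, and in particular $K\ge2G\ge4g$. The right flank is symmetric.

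{\it Step 2: both flanks have gap $2g$.} The origin is also the vertex of a wedge opening downward. One side is the left side of $W$, of length $K$. The other is the lower part of the side of the left flank, of length $G-g$. If $G\ge4g$, Lemma~5(c) gives $K\le G+g$, contradicting $K\ge2G$. So $G=2g$, and likewise $G'=2g$.

{\it Step 3: the tooth beyond a flank does not have gap $2g$.} Suppose that it does, say on the right. The apex of the right flank is $(K+g,-g)$. By Lemma~5(b), the horizontal segment starting at $(K,-g)$, on the right side of $W$, passes through this apex and the next one. It is shorter than $c\ell$, so it is the top of a perfect triangle $X$ pointing down, of size $K'\ge4g$.

When the flank is extended, its apex is the vertex of a wedge with sides of lengths $K$ and $K'-g$. If $K'<K$, Lemma~5(c) gives $K\le K'+g$, which is impossible. Hence $K'\ge K$.

The site $(K,-g)$ is the vertex of a downward wedge between the left side of $X$, of length $K'$, and the rest of the right side of $W$, of length $K-g$. Lemma~5(c) gives $K'\le K+g$. Hence $K'=K$.

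Apply Lemma~5(b) to this last wedge. It shows that the horizontal segment through the apex of $X$ extends to the left at least as far as $(K+g,-K-g)$. It also shows that the sites strictly between this site and the apex $(K,-K)$ of $W$ have color $w$. The apex of $W$ has color $u$. So $(K+g,-K-g)$ cannot have color $u$, or the $w$-segment joining them would be bad. The horizontal segment therefore ends exactly $K-g$ steps to the left of the apex of $X$.

The string of teeth with gap $2g$ that begins at our flank has all its apexes on the top of $X$, so it must end. It cannot be followed by a larger gap, because it would then be a valley, whereas it is preceded by the smaller gap $g$. Its last tooth is therefore the flank of another valley, whose gap is $g$ by Step~2.

The reflected argument applies there, with the same triangle $X$. The horizontal segment through the apex of $X$ thus also ends $K-g$ steps to the right. Its length $2(K-g)$ is not a power of two, since $K\ge4g$. This contradicts Lemma~1.

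{\it Step 4: the contradiction.} Pass to the configuration in which the flanks are not extended. The extended teeth of the valley now have apexes $(g,0),(3g,0),\ldots,(K-g,0)$.

The facing sides of two consecutive ones meet at height $2g$. They cannot both have extension greater than $2g$, because the sides would cross. They cannot both have extension $2g$, because the meeting site would have color $w$ as a corner of one and color $v$ as a corner of the other. The two types therefore alternate. There are $K/2g$ of these teeth, an even number, so one of the outermost has extension at least $4g$. By reflection, let it be the one with apex $(K-g,0)$.

Its right side and the top of the right flank form a wedge at $(K-g,g)$. Apply Lemma~5(b) with $A=B=2g$. The $w$-segment through the crossing $(K+g,g)$ continues up to $(K-g,3g)$, where it ends because that site has color $v$. This segment is the left side of the extended tooth beyond the flank. The extension of that tooth is thus its gap plus $2g$. Since the gap and the extension are both powers of two, the gap is $2g$. This contradicts Step~3. \QED

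\end{document}
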